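# Heating of trapped Bose gases in dynamic disorder without fit parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the rate at which a time-dependent random potential heats a trapped Bose gas. First, for speckle with diffusing phases, we obtain an exact heating identity. It gives the temperature of an equilibrated thermal cloud in closed form at any disorder strength. Second, for condensates in weak disorder, we prove that the nonlinear Gross–Pitaevskii equation in a three-dimensional harmonic trap absorbs energy at an explicit rate, with an error that is uniform in the size of the cloud. For smooth disorder with long correlation time $\tau$, the edge of the cloud dominates. The rate then falls as $\tau^{-3}$, $\tau^{-7/2}$ or $\tau^{-5}$, where a homogeneous superfluid gives $\tau^{-4}$. For diffusing phases it falls only as $\tau^{-1}$. These results replace a fitted homogeneous model and show when superfluidity shields a trapped gas.

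---

A random potential that changes in time transfers energy to the particles moving in it. For single particles, this stochastic acceleration has a long history [1,2], and optical speckle with a tunable correlation time has made it accessible in quantum gases [3–5]. Theory for bosons has treated noisy lattices [6], driven ideal gases [7] and ramps of a fixed disorder pattern [8].

Nagler *et al.* [3] measured the dissipation of trapped thermal and condensed clouds in dynamic speckle. They described the thermal clouds by a random-walk estimate for weak disorder. For condensates they used either a phenomenological model or linearized theory for a homogeneous gas, with the disorder amplitude multiplied by a fitted factor $\eta=1/20$. Their analysis suggested a range of correlation times in which the superfluid is hardly excited. To our knowledge, no controlled heating rate for the trapped condensate has been derived since.

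Here, we derive this rate from the nonlinear equation of motion and bound the error. The proof combines a modulated energy [9] with test functions adapted to the random drive [10], and it allows the condensate to contain vortices. We then evaluate the rate and find that the shielding depends on the edge of the cloud and on the temporal smoothness of the disorder.

We consider particles of mass $m$ in the trap $U=\frac m2\sum_i\omega_i^2r_i^2$ and a potential $\bar V+\delta V(\mathbf r,t)$. Brackets $\langle\cdot\rangle$ denote the disorder average. The fluctuation $\delta V=\bar Vv$ has zero mean, is stationary in space and time, and is continuous in time together with its spatial derivatives. Its correlation length is $\sigma$ and its spectrum is

$$S(\mathbf k,\omega)=\int d^3r\,dt\;e^{i\omega t-i\mathbf k\cdot\mathbf r}\langle\delta V(\mathbf r,t)\,\delta V(0,0)\rangle .$$

We assume that $v$ is spatially smooth and forgets its past. That is, for every spatial derivative $\partial^\beta$ and all $u\ge0$,

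$$\big|\partial^\beta\langle v(\mathbf r,t+u)\,|\,\text{history of }v\text{ up to }t\rangle\big|\le K_\beta\,\sigma^{-|\beta|}e^{-u/\tau}.\tag{1}$$

Gaussian statistics are not required. Equation (1) covers any bounded smooth potential with finite memory. It also covers speckle made of finitely many plane waves whose phases diffuse independently, which is the continuous-time version of the model simulated in Ref. [3].

We begin with diffusing phases. For any gas, classical or quantum, and any strength of interaction and disorder, the total energy obeys

$$\frac{d\langle E\rangle}{dt}=-\frac1\tau\int d^3r\,\langle n(\mathbf r,t)\,\delta V(\mathbf r,t)\rangle ,\tag{2}$$

where $n$ is the density. This exact identity is an instance of the differentiation formulas for exponentially correlated noise [11]. Now let a dilute classical cloud remain in instantaneous equilibrium in fully developed speckle. With $\Theta=k_BT+\bar V$, Eq. (2) gives

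$$\frac{\langle\dot E\rangle}{N}=\frac{\bar V^2}{\tau\Theta},\qquad \frac32\left(\Theta^2-\Theta_0^2\right)+\bar V^2\ln\frac{\Theta}{\Theta_0}=\frac{\bar V^2t}{\tau},\tag{3}$$

for arbitrary $\bar V/k_BT$. Weak disorder gives $\dot T=\bar V^2/(3k_B^2T\tau)$. In terms of the half-decay time $\tau\ln2$, this is the random-walk law of Ref. [3] with its prefactor multiplied by $2\ln2$.

For condensates, we use the Gross–Pitaevskii equation with coupling $g>0$. Let $n_0=\max(\mu-U,0)/g$ be the Thomas–Fermi density and $N=\int n_0$. Its radii $R_i$ have geometric mean $R$. The central speed of sound is $c_0=\sqrt{\mu/m}$, and $\xi=\hbar/mc_0$. We measure the absorbed energy by

$$W=\int d^3r\left[\frac{\hbar^2}{2m}|\nabla\psi|^2+\frac g2\left(|\psi|^2-n_0\right)^2+\max(U-\mu,0)\,|\psi|^2\right].\tag{4}$$

Up to conserved terms, $W$ is the energy of the gas without the speckle term. The speckle is switched on at $t=0$, and the initial state is any fixed state of finite energy. Put $w_0=W(0)/N\mu$ and $\varepsilon=\bar V/\mu\le1$.

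Our main result is that, for almost all $0\le t\le\tau/\varepsilon$,

$$\left|\frac{d\langle W\rangle}{dt}-P\right|\le K\,\frac{N\bar V^2}{\mu\tau}\left[e^{-t/2\tau}+\varepsilon\Big(1+\frac t\tau\Big)+\frac{w_0+\delta^2}{\varepsilon}\right]\tag{5}$$

in each of the following two settings.

1. *Large cloud.* The ratio $\xi/\sigma$ is fixed and arbitrary, $\delta=\sigma/R\le1$, and

$$P=\int d^3r\,n_0(\mathbf r)\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{2m}\,S\big(\mathbf k,\omega_k(\mathbf r)\big),\qquad \omega_k^2=\frac{gn_0k^2}{m}+\frac{\hbar^2k^4}{4m^2}.\tag{6}$$

2. *Finite cloud.* The ratio $R/\sigma$ is fixed and arbitrary, $\delta=(\xi/\sigma)^2\le1$, and

$$P=\frac1{\pi g}\sum_{D\ge1}(2D+3)\sum_\alpha\omega_{D\alpha}^2\oint d^2x\;y_{D\alpha}^2(\mathbf x)\int_0^\infty d\kappa\,j_{D+1}^2(\kappa)\,S(\mathbf k,\omega_{D\alpha}).\tag{7}$$

In Eq. (7), $\mathbf x$ runs over the unit sphere, $k_i=\kappa x_i/R_i$, and $j_l$ is a spherical Bessel function. The $y_{D\alpha}$ are the orthonormal solutions of

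$$\tfrac12\left[\nabla_{\!S}\cdot(\Lambda\nabla_{\!S}\,y)+D(D+3)\Lambda y\right]=\omega^2y,\qquad\Lambda=\sum_i\omega_i^2x_i^2,\tag{8}$$

among homogeneous polynomials of degree $D$ restricted to the sphere. This is a finite matrix problem for any trap anisotropy.

The constant $K$ depends on the bounds in Eq. (1), on $c_0\tau/\sigma$, on the aspect ratios of the trap and on the ratio held fixed. It does not depend on $\varepsilon$, $\delta$, $t$ or the initial state. The ground state has $w_0=O[(\xi/R)^2\ln(R/\xi)]$ [12]. For $w_0+\delta^2\ll\varepsilon\ll1$, the heating rate is therefore $P$ throughout $\tau\ll t\ll\tau\mu/\bar V$. At the end of this range, the energy absorbed per particle is of order $\bar V$.

Equation (6) agrees with the golden rule evaluated with the local-density structure factor [13]. The mode functions behind Eq. (7), and the Bessel form of their Fourier transforms, are also known [14–16]. Equation (5) establishes that these linear quantities govern the nonlinear dynamics over many correlation times, although the density perturbation is not small at the edge.

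To evaluate the rate, let $S=\bar V^2\tilde C(\mathbf k)s(\omega)$, where $\tilde C$ is the transform of a correlation function with $C(0)=1$. We take $s(\omega)=\tau\hat s(\omega\tau)$ with $\int s\,d\omega/2\pi=1$, and define

$$s_p=\int\frac{d\omega}{2\pi}|\omega|^ps(\omega)\propto\tau^{-p},\qquad L^2=\int d^3r\,\frac{C(\mathbf r)}{4\pi r}.$$

We call the disorder smooth if the moments used below are finite. For every $\tau$ and $\xi$, the large-cloud rate then satisfies

$$\frac PN\le\frac{15\pi}4\,\frac{\bar V^2}{\mu}\,\frac{L^2s_3}{c_0^2}\;\propto\;\tau^{-3}.\tag{9}$$

This bound quantifies the shielding suggested in Ref. [3], and it is attained for $\sigma/c_0\ll\tau\ll m\sigma^2/\hbar$. For the correlation $e^{-r^2/\sigma^2-t^2/\tau^2}$ and $\xi\ll\sigma$, the entire crossover from fast to slow driving is

$$\frac PN=\frac{45\sqrt\pi}{2}\,\frac{\bar V^2}{\mu\tau b^2}\left[1-\frac{\arctan b}{b}-\frac{b^2}{3(1+b^2)}\right],\qquad b=\frac{c_0\tau}{\sigma}.\tag{10}$$

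A Gaussian time dependence is understood here as a limit of potentials with finite memory.

For $b\gg1$, the absorption takes place in the shell where the local speed of sound is below about $\sigma/\tau$. The phenomenological model of Ref. [3] singled out this shell but assumed that its particles are lost immediately. A homogeneous gas has no such shell and absorbs only $\bar V^2\tilde C(0)s_4/(4\pi\mu c_0^3)\propto\tau^{-4}$ per particle.

Two further laws hold for slower driving if $\tilde C$ is bounded and continuous. For $\tau\to\infty$ at fixed $\xi$, Eq. (6) becomes

$$\frac PN\simeq\frac3{2\pi}\,\frac{\bar V^2}{\mu}\,\frac{\tilde C(0)}{c_0^2}\sqrt{\frac{2m}{\hbar}}\;s_{7/2}\;\propto\;\tau^{-7/2}.\tag{11}$$

In a finite cloud, the shell can instead become thinner than a speckle grain, and surface waves take over. With $a=|\nabla U|/m$ on the Thomas–Fermi surface, a semiclassical expansion gives

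$$P\simeq\frac{\pi^2}{16}\,\frac{\bar V^2\tilde C(0)}{g}\,s_5\oint\frac{dS}{a^2}\;\propto\;\tau^{-5},\qquad\sqrt{\sigma/a}\ll\tau\ll1/\omega_i.\tag{12}$$

No constant factor $\eta$ reproduces these laws. The homogeneous model of Ref. [3] counts depleted particles at the rate $\hbar^{-2}\int d^3k\,S(\mathbf k,\omega_k)/(2\pi)^3$, which falls as $\tau^{-2}$, and converts them into thermal particles. Equation (6) weights the same integrand with the recoil energy $\hbar^2k^2/2m$ and with the local density.

For diffusing phases, $s=2\tau/(1+\omega^2\tau^2)$ has no third moment. Equation (6) then gives

$$\frac PN\simeq\frac52\,\frac{\bar V^2}{\mu\tau}\qquad(\xi\ll\sigma\ll c_0\tau).\tag{13}$$

This is the thermal law (3) with $\Theta$ replaced by $2\mu/5$. Superfluidity thus gives no additional suppression with $\tau$ for the noise simulated in Ref. [3], whereas it does for the Gaussian noise used in that work's condensate calculation.

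Our results make the shielded regime a quantitative prediction that can be tested by changing the spectral tail of the disorder at fixed correlation time. They have three limitations. Equation (5) is a statement about mean-field dynamics and does not resolve absorption by a thermal component. Its constant is not uniform in $\tau$, so Eqs. (9)–(13) describe $P$ with the weak-disorder limit taken first. Finally, the longest hold times of Ref. [3] exceed the proven time range, and we have made no comparison with the measured losses.

## Supplementary Material

We derive the thermal results first, then prove Eqs. (5)–(8), and finally evaluate the rates.

### Derivation of Eqs. (2) and (3)

Let $V=|\sum_lA_le^{i\mathbf q_l\cdot\mathbf r+i\theta_l(t)}|^2$. The phases start from independent uniform values and perform independent Brownian motions of variance $t/\tau$. Only cross terms contribute to $\delta V$, and the conditional mean of each decays as $e^{-u/\tau}$. Hence

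$$\langle\delta V(t+u)\,|\,\text{history up to }t\rangle=e^{-u/\tau}\,\delta V(t).$$

Write $E=E_0+\int n\,\delta V$, and let $\mathbf j$ be the particle current. The relations $\partial_tn=-\nabla\cdot\mathbf j$ and $\dot E_0=-\int\mathbf j\cdot\nabla\delta V$ give

$$E(t+u)-E(t)=\int n(t)\,[\delta V(t+u)-\delta V(t)]+\int_t^{t+u}\!ds\int\mathbf j(s)\cdot\nabla[\delta V(t+u)-\delta V(s)].$$

The last term is $o(u)$ on average, because $\nabla\delta V$ is bounded and continuous in time. The density $n(t)$ depends only on the past, so the first term averages to $(e^{-u/\tau}-1)\int\langle n\,\delta V\rangle$. This proves Eq. (2).

For Eq. (3), we assume instantaneous equilibrium of an ideal classical gas that covers many grains. Fully developed speckle has the distribution $e^{-V/\bar V}/\bar V$. With the Boltzmann weight, a particle samples the mean potential

$$\left(\frac1{\bar V}+\frac1{k_BT}\right)^{-1}=\bar V-\frac{\bar V^2}{\Theta}.$$

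Thus $\int n\,\delta V=-N\bar V^2/\Theta$ and $E/N=3k_BT-\bar V^2/\Theta$. Equation (2) becomes $(3+\bar V^2/\Theta^2)\dot\Theta=\bar V^2/(\tau\Theta)$, which integrates to Eq. (3).

### Energy and momentum balance

For the proof of Eq. (5), we set $m=\mu=\sigma=1$, so that $\hbar=\xi/\sigma$, and absorb $\sqrt g$ into $\psi$. Define

$$h=1-U,\quad h_-=\max(-h,0),\quad\rho_0=\max(h,0),\quad\rho=|\psi|^2,\quad\nu=\rho-\rho_0,$$

and $\mathbf j=\hbar\,\mathrm{Im}\,\psi^*\nabla\psi$. The cloud $\Omega=\{h>0\}$ has volume $|\Omega|$, and $\nu=\rho$ outside it. Then

$$i\hbar\partial_t\psi=-\tfrac{\hbar^2}2\Delta\psi+(\rho-h+\varepsilon v)\psi,\qquad W=\int\left(\tfrac{\hbar^2}2|\nabla\psi|^2+\tfrac12\nu^2+h_-\rho\right).$$

In three dimensions, the defocusing cubic equation has unique global finite-energy solutions for potentials whose spatial derivatives of order two and higher are bounded [17]. These solutions obey the following balance laws in the weak sense:

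$$\dot W=-\varepsilon\int\mathbf j\cdot\nabla v,\qquad\partial_t\rho=-\nabla\cdot\mathbf j,$$

$$\partial_tj_a=-\hbar^2\partial_b\,\mathrm{Re}(\partial_a\psi^*\partial_b\psi)+\tfrac{\hbar^2}4\partial_a\Delta\rho-\rho\,\partial_a(\rho-h+\varepsilon v).$$

For a compactly supported vector field $\mathbf X$, integration by parts gives

$$\begin{aligned}-\int\rho\,\mathbf X\cdot\nabla(\rho-h)&=\int\left(\tfrac12\rho^2-h\rho\right)\nabla\cdot\mathbf X+\int\rho\,\nabla\cdot(h\mathbf X)\\&=\int\left(\tfrac12\nu^2+h_-\rho\right)\nabla\cdot\mathbf X+\int\nu\,\nabla\cdot(h\mathbf X).\end{aligned}$$

The second line uses $\frac12\rho^2-h\rho=\frac12\nu^2+h_-\rho-\frac12\rho_0^2$. The terms left over add up to $\frac12\int_\Omega\nabla\cdot(h^2\mathbf X)=0$.

For a compactly supported test function $\chi(\mathbf r,s)$, let $I(s)=\int(\mathbf j\cdot\nabla\chi-\nu\,\partial_s\chi)$. The two terms containing $\mathbf j\cdot\nabla\partial_s\chi$ cancel in its derivative. With $\mathbf X=\nabla\chi$ we obtain the exact identity

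$$\frac{dI}{ds}=-\int\nu\,(\partial_s^2+\mathcal L)\chi-\frac{\hbar^2}4\int\rho_0\Delta^2\chi-\varepsilon\int\rho\,\nabla\chi\cdot\nabla v+Q[\chi],\tag{S1}$$

where

$$\mathcal L=-\nabla\cdot h\nabla+\tfrac{\hbar^2}4\Delta^2,\qquad Q[\chi]=\int\Big[\hbar^2\,\mathrm{Re}(\partial_a\psi^*\partial_b\psi)\,\partial_a\partial_b\chi+\left(\tfrac12\nu^2+h_-\rho\right)\Delta\chi\Big].$$

The nonlinear remainder contains the same densities as $W$. Therefore

$$|Q[\chi]|\le3\,\|\nabla\nabla\chi\|_\infty\,W.\tag{S2}$$

This estimate needs neither a phase field nor a lower bound on the density. It holds at vortices and at the edge of the cloud.

### Derivation of Eq. (5)

Let $\|f\|$ be the supremum of the derivatives of $f$ up to a sufficiently high fixed order $p$, and put $\Gamma_u=K(1+u)^p\|f\|$. The constant $K$ may change from line to line. The next two subsections construct linear maps $f\mapsto\chi_u=T_uf$, for $u\ge0$, with three properties.

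1. All $\chi_u$ are supported in one set of volume at most $K|\Omega|$. The functions $\chi_u$, $\partial_u\chi_u$, $\partial_u^2\chi_u$ and their spatial derivatives up to fourth order are bounded by $\Gamma_u$.
2. $\partial_u\chi_u=0$ at $u=0$, and $|\nabla(f-\chi_0)|\le\Gamma_0\sqrt{h_-}$.
3. $|(\partial_u^2+\mathcal L)\chi_u|\le\Gamma_u(\delta+h_-)$.

Fix $t$ and a realization of the disorder. Take $f=v(t)$ and insert $\chi(s)=\chi_{t-s}$ into Eq. (S1). Property 2 gives $I(t)=\int\mathbf j(t)\cdot\nabla\chi_0$. Integrating from $0$ to $t$, we find

$$\begin{aligned}\dot W(t)={}&-\varepsilon\int\mathbf j(t)\cdot\nabla[v(t)-\chi_0]-\varepsilon I(0)+\frac{\varepsilon\hbar^2}4\int_0^t\!du\int\rho_0\Delta^2\chi_u\\&+\varepsilon\int_0^t\!du\,Z_u+\varepsilon^2\int_0^t\!du\int\rho_0\nabla\chi_u\cdot\nabla v(t-u),\end{aligned}\tag{S3}$$

with

$$Z_u=\int\nu\,(\partial_u^2+\mathcal L)\chi_u+\varepsilon\int\nu\,\nabla\chi_u\cdot\nabla v-Q[\chi_u].$$

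In $Z_u$, the fields $\psi$, $\nu$ and $v$ are taken at time $t-u$. We now average the five terms of Eq. (S3).

The first is bounded by $K\varepsilon W(t)$. This follows from property 2 and

$$|\mathbf j|\sqrt{h_-}\le\tfrac{\hbar^2}2|\nabla\psi|^2+\tfrac12h_-\rho .$$

The second and third are linear in $v(t)$ with nonrandom coefficients, so their means vanish.

For the fourth, properties 1 and 3, Eq. (S2) and the inequality $2x|\nu|\le x^2+\nu^2$ give

$$|Z_u|\le K\,\Gamma_u\left[W(t-u)+(\delta^2+\varepsilon^2)|\Omega|\right].$$

Now $Z_u$ is linear in $f=v(t)$, and its coefficients are determined by the history up to $t-u$. Inside the average we may therefore replace $f$ by its conditional mean given that history. By Eq. (1), the bound then holds with $\Gamma_u\le K(1+u)^pe^{-u/\tau}\le K'e^{-u/2\tau}$, which is integrable in $u$.

For the fifth, define

$$G(u)=\Big\langle\int\rho_0\nabla\chi_u\cdot\nabla v(t-u)\Big\rangle.$$

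By stationarity, $G$ does not depend on $t$. The same conditioning gives $|G(u)|\le K|\Omega|e^{-u/2\tau}$.

Let $w=\langle W\rangle/|\Omega|$, let $w_*(t)=\max_{s\le t}w(s)$, and put $p_0=|\Omega|^{-1}\int_0^\infty G\,du$. We have shown that

$$|\dot w-\varepsilon^2p_0|\le K\left[\varepsilon^2e^{-t/2\tau}+\varepsilon\,(w_*+\varepsilon^2+\delta^2)\right].\tag{S4}$$

Since $|p_0|\le K$, integration gives

$$w_*(t)\le w(0)+K\int_0^t(\varepsilon^2+\varepsilon\delta^2+\varepsilon w_*)\,ds.$$

For $\varepsilon t\le\tau$, Grönwall's inequality yields $w_*\le K[w(0)+\varepsilon^2t+\delta^2]$. Inserting this into Eq. (S4) and using $N=2|\Omega|/5$ proves Eq. (5) with $P=\varepsilon^2\int_0^\infty G\,du$. It remains to construct $T_u$ and evaluate this integral.

### Test functions for a large cloud

For $0\le h\le1$, define

$$M(h,\mathbf k,u)=\cos\!\big(u\sqrt\lambda\big),\qquad\lambda=hk^2+\hbar^2k^4/4.$$

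For $-2\le h<0$, define $M$ by its fourth-order Taylor polynomial in $h$ at $h=0$. Choose a smooth cutoff $\vartheta(h)$ equal to one for $h\ge-1$ and to zero for $h\le-2$. We set

$$\chi_u(\mathbf r)=\vartheta(h)\,\big[M(h,-i\nabla,u)f\big](\mathbf r)\Big|_{h=h(\mathbf r)}.$$

The function $\cos(u\sqrt\lambda)$ is entire in $\lambda$, and its $n$th derivative is bounded by $u^{2n}$ for $\lambda\ge0$. All required derivatives of $M$ are thus bounded by polynomials in $u$ and $k$. After division by a sufficiently high power of $1+k^2$, each is the Fourier transform of an integrable kernel whose norm grows polynomially in $u$. The compensating power of $1-\Delta$ acts on $f$. This proves property 1.

Property 2 holds because $\partial_uM=0$ at $u=0$ and $f-\chi_0=(1-\vartheta)f$ is supported where $h_-\ge1$.

For property 3, every derivative that falls on $h(\mathbf r)$ contributes a factor $O(1/R)=O(\delta)$. The remaining terms have the multiplier $(\partial_u^2+\lambda)M$. It vanishes for $h\ge0$. For $h<0$ it is a polynomial in $h$ that vanishes at $h=0$, so it contributes $O(h_-)$.

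Let $\tilde S(\mathbf k,u)$ be the spatial transform of the covariance of $\varepsilon v$ at time lag $u$. It may be a measure in $\mathbf k$. Stationarity gives

$$\varepsilon^2G(u)=\int\rho_0\int\frac{d^3k}{(2\pi)^3}\,k^2\cos(\omega_ku)\,\tilde S(\mathbf k,u)+O\!\left(\varepsilon^2\delta\,|\Omega|\,e^{-u/2\tau}\right).$$

Integrating over $u>0$ and using $\tilde S(\mathbf k,-u)=\tilde S(-\mathbf k,u)$ gives Eq. (6). The remainder is absorbed into Eq. (S4), because $2\varepsilon^2\delta\le\varepsilon(\varepsilon^2+\delta^2)$.

### Test functions for a finite cloud

In the coordinates $x_i=r_i/R_i$, the operator $A=-\nabla\cdot h\nabla$ becomes

$$A=-\tfrac12\sum_i\omega_i^2\,\partial_i(1-x^2)\partial_i$$

on the unit ball. It is symmetric and nonnegative, and it does not raise the degree of a polynomial. Hence it preserves the space $\mathcal V_D$ of polynomials of degree $D$ that are orthogonal to all lower degrees. The symmetric operator

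$$B=\Delta-(\mathbf x\cdot\nabla)^2-3\,\mathbf x\cdot\nabla$$

also preserves $\mathcal V_D$. Its action on the leading terms shows that it equals $-D(D+3)$ there.

Applying powers of $B$ shows that the components $f_D\in\mathcal V_D$ of a smooth function satisfy $\|f_D\|_2\le K_q(1+D)^{-2q}\|f\|_{C^{2q}}$. Polynomials of degree $D$ on the unit ball obey $\|\nabla f_D\|_\infty\le D^2\|f_D\|_\infty$ [18]. Consequently, each derivative of $f_D$ is bounded by a power of $1+D$ times $\|f_D\|_2$.

The operator $\cos(u\sqrt A)$ is an $L^2$ contraction on each $\mathcal V_D$. Thus $\cos(u\sqrt A)f$ and its first two $u$-derivatives are bounded in $C^5(\overline\Omega)$ by $K\|f\|$, uniformly in $u$. We obtain $\chi_u$ by applying a fixed linear extension that is bounded in $C^5$ and has compact support. Property 1 follows.

The functions $\nabla(f-\chi_0)$ and $(\partial_u^2+A)\chi_u$ are bounded and Lipschitz, and they vanish on $\overline\Omega$. They are therefore $O(\min(1,h_-))$. This gives property 2. It also gives property 3, with $\delta=\hbar^2$ accounting for the term $\hbar^2\Delta^2\chi_u/4$.

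Integration by parts gives $G(u)=\langle\int_\Omega[\cos(u\sqrt A)v(u)]\,Av(0)\rangle$. We expand in real normalized eigenfunctions of $A$ with eigenvalues $\omega_{D\alpha}^2$ and restore units. The result is

$$P=\frac1{2g}\sum_{D,\alpha}\omega_{D\alpha}^2\,S_{D\alpha}(\omega_{D\alpha}),\tag{S5}$$

where $S_{D\alpha}$ is the spectrum of the projection of $\delta V$ on the mode.

The Zernike functions $Z_{Dl}(r)Y_{lm}$, with $l=D,D-2,\dots$ and $Z_{Dl}(1)=1$, form a basis of $\mathcal V_D$. They satisfy [16]

$$\int_0^1Z_{Dl}^2\,r^2dr=\frac1{2D+3},\qquad\int_0^1Z_{Dl}\,j_l(\kappa r)\,r^2dr=(-1)^{(D-l)/2}\,\frac{j_{D+1}(\kappa)}\kappa.$$

Hence a function $f\in\mathcal V_D$ that is normalized on the unit ball has boundary value $\sqrt{2D+3}\,y$, with $y$ normalized on the sphere. Its Fourier transform is

$$\hat f(\kappa\mathbf x)=4\pi(-i)^D\sqrt{2D+3}\;y(\mathbf x)\,\frac{j_{D+1}(\kappa)}\kappa,\qquad|\mathbf x|=1.$$

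Inserting this into $S_{D\alpha}=\int d^3\kappa\,|\hat f|^2S/(2\pi)^3$ turns Eq. (S5) into Eq. (7).

On the sphere, $Bf=-D(D+3)f$ reads $2\partial_rf=[D(D+3)+\Delta_S]f$. There we also have

$$Af=\sum_i\omega_i^2x_i\partial_if=\Lambda\,\partial_rf+\tfrac12\nabla_{\!S}\Lambda\cdot\nabla_{\!S}f.$$

Together these relations give Eq. (8). As a check, $y\propto x_1$ gives the dipole frequency $\omega_1$, and $y\propto x_1x_2$ gives the scissors frequency $\sqrt{\omega_1^2+\omega_2^2}$.

### Derivation of Eqs. (9)–(11) and (13)

With $z=gn_0/\mu$, the density measure in any harmonic trap is

$$n_0\,d^3r=\tfrac{15}4Nz\sqrt{1-z}\,dz.$$

We change variables from $z$ to $\omega=\omega_k$ and write $\omega_r=\hbar k^2/2m$. Equation (6) becomes

$$\frac PN=\frac{15\bar V^2}{4\mu c_0^2}\int\frac{d^3k}{(2\pi)^3}\frac{\tilde C(\mathbf k)}{k^2}\int d\omega\;\omega\,(\omega^2-\omega_r^2)\sqrt{1-\frac{\omega^2-\omega_r^2}{c_0^2k^2}}\;s(\omega).\tag{S6}$$

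The inner integral runs from $\omega_r$ to $\sqrt{\omega_r^2+c_0^2k^2}$. It is at most $\int_0^\infty\omega^3s\,d\omega=\pi s_3$, and the remaining $\mathbf k$-integral equals $L^2$. This proves Eq. (9). Dominated convergence shows that the ratio of the two sides of Eq. (9) tends to one when $\omega_r\tau\to0$ and $c_0k\tau\to\infty$.

For Eq. (11), exchange the integrals and put $k=x\sqrt{2m\omega/\hbar}$ with $0<x<1$. As $\tau\to\infty$, the square root tends to one and $\tilde C$ tends to $\tilde C(0)$. By dominated convergence, the $\mathbf k$-integral reduces to

$$\frac{\tilde C(0)}{2\pi^2}\sqrt{\frac{2m\omega}\hbar}\;\omega^2\int_0^1(1-x^4)\,dx.$$

The $x$-integral equals $4/5$, and the remaining $\omega$-integral gives Eq. (11).

For Eq. (10), set $\omega_r=0$, $\tilde C=\pi^{3/2}\sigma^3e^{-k^2\sigma^2/4}$ and $s=\sqrt\pi\,\tau e^{-\omega^2\tau^2/4}$. The Gaussian integral in Eq. (6) leaves

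$$\frac PN=\frac{45\sqrt\pi}4\,\frac{\bar V^2b^2}{\mu\tau}\int_0^1\frac{z\sqrt{1-z}}{(1+b^2z)^{5/2}}\,dz.$$

The substitution $x^2=(1-z)/(1+b^2z)$ converts the integral into

$$\frac2{1+b^2}\int_0^1\frac{x^2(1-x^2)}{1+b^2x^2}\,dx=\frac2{b^4}\left[1-\frac{\arctan b}b-\frac{b^2}{3(1+b^2)}\right],$$

which gives Eq. (10).

For diffusing phases, Eq. (6) reads

$$P=\frac{\bar V^2}\tau\int d^3r\int\frac{d^3k}{(2\pi)^3}\,\frac{n_0\,\tilde C(\mathbf k)}{gn_0+\hbar^2k^2/4m+m/(k\tau)^2}.$$

For $\xi\ll\sigma\ll c_0\tau$ this tends to $\bar V^2|\Omega|/g\tau$. Since $|\Omega|/g=5N/2\mu$, this is Eq. (13).

### Surface waves and Eq. (12)

This subsection is a leading-order semiclassical evaluation of Eq. (S5), and we do not bound its remainder. For $\omega_i\tau\ll1$ and $\sigma\ll R_i$, the relevant surface waves are short compared with the radii of curvature, so we treat the surface as locally flat.

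At depth $\zeta$, the squared speed of sound is $a\zeta$. The normalized modes with tangential wave number $q$ are [19]

$$\sqrt{2q}\,e^{-q\zeta}L_n(2q\zeta),\qquad\omega_n^2=(2n+1)aq,$$

where $L_n$ is a Laguerre polynomial. Their Fourier transforms in $\zeta$ have squared modulus $2q/(q^2+k_\perp^2)$ for every $n$. Equation (S5) therefore becomes

$$P\simeq\frac{\bar V^2}{2g}\oint dS\int\frac{d^2q\,dk_\perp}{(2\pi)^3}\,\frac{2q\,\tilde C(\mathbf q,k_\perp)}{q^2+k_\perp^2}\sum_{n\ge0}\omega_n^2\,s(\omega_n).\tag{S7}$$

For $a\tau^2\gg\sigma$, only $q\ll1/\sigma$ contributes, and the $k_\perp$-integral gives $\tilde C(0)$. We then use

$$\frac{d^2q}{(2\pi)^2}\to\frac{\omega^3d\omega}{\pi a^2(2n+1)^2},\qquad\sum_{n\ge0}\frac1{(2n+1)^2}=\frac{\pi^2}8,$$

and obtain Eq. (12).

For $a\tau^2\ll\sigma$, the sum over $n$ becomes $\pi s_3/aq$. Since $\oint dS/a=3m|\Omega|/2\mu$, Eq. (S7) then reduces to the right-hand side of Eq. (9). The finite-cloud and large-cloud rates thus agree, including the prefactor, where their ranges overlap.
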